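\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Unique continuation from an interface]{Unique continuation from an interface\\ under anisotropic transmission conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider elliptic equations in dimension $N\ge3$ whose piecewise Lipschitz coefficient matrix jumps across a $C^{1,1}$ hypersurface, and we characterize the jumps which guarantee strong unique continuation from a point of the hypersurface. If the two one-sided metrics are proportional on the tangent space at that point, a weighted Pohozaev type inequality and a blow-up analysis give a doubling inequality and the asymptotics of solutions. For every other jump we construct piecewise smooth coefficients and a non-trivial solution vanishing to infinite order.
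\end{abstract}

\maketitle

\section{Introduction}

This paper determines when strong unique continuation holds, at a point of the interface $\Gamma$, for the transmission problem
\begin{equation}\label{op}
\begin{cases}
-\dive(A\nabla u)=b\cdot\nabla u+fu,&\text{in }\Omega_+\cup\Omega_-,\\
u^+=u^-,\quad (A\nabla u)^+\cdot\nu=(A\nabla u)^-\cdot\nu,&\text{on }\Gamma.
\end{cases}
\end{equation}
Here $N\geq3$, $\Omega=\{(x',x_N)\in\R^N:|x'|<1,\ |x_N|<1\}$,
\[
\Omega_\pm=\{x\in\Omega:\pm(x_N-\varphi(x'))>0\},\qquad \Gamma=\{x\in\Omega:x_N=\varphi(x')\},
\]
$\nu$ is the normal to $\Gamma$, and the superscripts $\pm$ denote traces from $\Omega_\pm$. The matrix $A$ is Lipschitz continuous on each side and may jump across $\Gamma$.

Problem \eqref{op} describes conduction in a body made of two anisotropic materials. Lower bounds on the local size of its solutions are used in inverse problems, for instance to estimate the volume of an inclusion \cite{FLVW}.

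Without a jump, a non-trivial solution cannot vanish to infinite order at a point \cite{AKS,H}. Garofalo and Lin \cite{GL} obtained this fact from the monotonicity of Almgren's frequency function, which also yields a doubling inequality. In the plane no continuity of $A$ is needed \cite{Al}.

In higher dimensions, Carleman estimates across a jump were proved by Le Rousseau and Robbiano \cite{LR} for scalar coefficients, by Le Rousseau and Lerner \cite{LL} for smooth anisotropic ones, and in \cite{DFLVW} for Lipschitz anisotropic ones. They lead to three-region inequalities and to propagation of smallness \cite{FLVW,CW}, but they do not bound the order of vanishing at a point of $\Gamma$. The closest earlier result is due to Dai, Francini and Vessella \cite{DFV}, who proved a doubling inequality and strong unique continuation at the interface for scalar coefficients. To our knowledge the anisotropic case has remained open, even for piecewise smooth coefficients and a flat interface. We show that the answer is decided by one algebraic condition on the jump.

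For the positive result we use a straightening and a blow-up analysis, as Felli and Siclari \cite{FS} do at the edge of a Neumann crack. They straighten the crack by a diffeomorphism of Adolfsson and Escauriaza \cite{AE} and integrate a Rellich--Ne\v cas identity. The remainder on the crack is given a sign by replacing the crack with suitably shaped thin profiles. A blow-up analysis then identifies the homogeneity of the solution.

For \eqref{op} the obstacle is that the vector field in the Rellich--Ne\v cas identity jumps across $\Gamma$. This leaves an interface integral of the full gradient, with no sign, and we do not obtain a monotone frequency function. We therefore integrate the identity against a singular weight whose level sets have a thin rounded groove along $\Gamma$. The groove produces a positive term, concentrated near $\Gamma$, which dominates the interface integral.

We now fix the assumptions. Let $\varphi\in C^{1,1}(\R^{N-1})$ satisfy $|\varphi|\le\frac12$, $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Let $A$ be real, symmetric, uniformly elliptic, and Lipschitz continuous on each of $\Omega_+$ and $\Omega_-$. We write $A_\pm$ for its limits at $0$ from $\Omega_\pm$. The coefficients $b,f$ are measurable and, for some $c>0$ and $\e\in(0,1]$,
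\begin{equation}\label{lot}
|b(x)|\le c|x|^{-1+\e},\qquad |f(x)|\le c|x|^{-2+\e}.
\end{equation}
A weak solution to \eqref{op} is a function $u\in H^1(\Omega)$ solving $-\dive(A\nabla u)=b\cdot\nabla u+fu$ in the sense of distributions in $\Omega$. The condition on the jump is that, for some $a>0$,
\begin{equation}\tag{C}\label{C}
A_+^{-1}\xi\cdot\xi=a\,A_-^{-1}\xi\cdot\xi\quad\text{for all }\xi\in\R^{N-1}\times\{0\}.
\end{equation}
In other words, the metrics $A_\pm^{-1}$ induce the same conformal structure on the tangent space to $\Gamma$ at $0$. Nothing is required at other points of $\Gamma$.

\begin{theorem}\label{t:ucp}
Assume \eqref{C} and let $u\not\equiv0$ be a weak solution to \eqref{op}. Then there exist $C,\bar r>0$, depending also on $u$, such that
\begin{equation}\label{doub}
0<\int_{B_{2r}}u^2\,dx\le C\int_{B_r}u^2\,dx\quad\text{for all }r\in(0,\bar r).
\end{equation}
In particular, a weak solution such that $\int_{B_r}u^2\,dx=O(r^k)$ as $r\to0^+$ for every $k\in\mathbb N$ vanishes identically.
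\end{theorem}

The leading term of the solution can also be identified. We set $A_0(x)=A_\pm$ for $\pm x_N>0$.

\begin{theorem}\label{t:asym}
Under the assumptions of Theorem \ref{t:ucp}, there exist an integer $k\ge0$ and a function $P\not\equiv0$ such that
\[
t^{-k}u(t\,\cdot)\to P\quad\text{in }L^2_{\rm loc}(\R^N)\quad\text{as }t\to0^+.
\]
The function $P$ is a homogeneous polynomial of degree $k$ on each half-space $\{\pm x_N>0\}$ and weakly solves $\dive(A_0\nabla P)=0$ in $\R^N$.
\end{theorem}

Condition \eqref{C} is necessary, even for a flat interface, piecewise smooth coefficients and $b=0$, $f=0$.

\begin{theorem}\label{t:fail}
Let $N\ge3$ and let $A_\pm$ be any symmetric positive definite matrices for which \eqref{C} fails. Then there exist a symmetric matrix field $E\in C^\infty(\overline\Omega)$ and a Lipschitz function $u\not\equiv0$ with the following properties. All derivatives of $E$, including $E$ itself, vanish on $\{x_N=0\}$; the matrix $A_0+E$ is uniformly elliptic;
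\[
\dive((A_0+E)\nabla u)=0\quad\text{weakly in }\Omega;
\]
and $|u(x)|\le C\exp(-c|x|^{-\mu})$ for some $C,c,\mu>0$.
\end{theorem}

Thus strong unique continuation from $0$ holds for all piecewise Lipschitz matrices with limits $A_\pm$ if and only if \eqref{C} holds. For example, let $N=3$ and $A_+=\Id$. Then \eqref{C} holds for $A_-=\operatorname{diag}(a_1,a_1,a_2)$ with any $a_1,a_2>0$. It fails for $A_-=\operatorname{diag}(1+\eta,1,1)$, however small $\eta\neq0$ is. In particular, the three-region inequalities of \cite{FLVW} cannot in general be improved to a doubling inequality.

There is an analogy with complex coefficients. In that setting strong unique continuation holds if the principal part is real at the point \cite{H}, and Alinhac \cite{A} found counterexamples otherwise. The solution in Theorem \ref{t:fail} is the sum of two planar solutions, each defined on a slit plane. When \eqref{C} fails, each of them is exponentially larger than the other near the other's slit, so that both slits can be removed. Cutting off a subdominant solution and absorbing the error into the coefficients is an idea that goes back to Pli\'s \cite{P} and Miller \cite{M}.

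Section \ref{s:str} straightens the interface. The weight is introduced in Section \ref{s:w}, and the Pohozaev type inequality is proved in Section \ref{s:poh}. Theorems \ref{t:ucp}, \ref{t:asym} and \ref{t:fail} are proved in Sections \ref{s:doub}, \ref{s:blow} and \ref{s:fail} respectively.

\section{An equivalent problem with straightened interface}\label{s:str}

Let $\Pi=\{x_N=0\}$. Under a bi-Lipschitz change of variables $F$, the matrix $A$ is replaced by
\[
A^F=|\det DF|\,DF^{-1}(A\circ F)\,DF^{-T}.
\]
Hence $(A^F)^{-1}$ is a positive multiple of the pull-back of the metric $A^{-1}$. It follows that \eqref{C} is invariant under changes of variables which are $C^1$ up to the interface on each side.

\begin{proposition}\label{p:str}
There exist $r_1\in(0,1)$ and a bi-Lipschitz map $F$ from $B_{r_1}$ onto a neighbourhood of $0$, with $F(0)=0$, which is $C^{1,1}$ on each closed half-ball and maps $B_{r_1}\cap\{\pm x_N>0\}$ into $\Omega_\pm$, such that:
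\begin{enumerate}
\item[i)] $A^F$ is Lipschitz on each half-ball, and $(A^F)^\pm e_N$ is parallel to $e_N$ on $\Pi$;
\item[ii)] the limits $A^F_\pm$ at $0$ are diagonal, and they are multiples of $\Id$ if \eqref{C} holds.
\end{enumerate}
If $\varphi=0$ and $A=A_0$, then $F$ can be taken linear on each half-space.
\end{proposition}

\begin{proof}
After the change $x\mapsto(x',x_N+\varphi(x'))$ we may assume $\varphi=0$. Following \cite{AE}, we extend $\beta_\pm=(a^\pm_{iN}/a^\pm_{NN})_{i<N}$ from a neighbourhood of $0$ in $\Pi$ to a Lipschitz map on $\R^{N-1}$. With a standard mollifier $\eta_t$, we set
\[
F_1(x)=\big(x'+x_N(\beta_\pm*\eta_{|x_N|})(x'),\,x_N\big)\quad\text{for }\pm x_N>0.
\]
This map is $C^{1,1}$ on each closed half-space, is the identity on $\Pi$, and is bi-Lipschitz near $0$. On $\Pi$ we have $DF_1^{-T}e_N=e_N$ and $DF_1e_N=(\beta_\pm,1)$, which is parallel to $A^\pm e_N$. This gives i).

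The limits at $0$ are now block matrices $\operatorname{diag}(T_\pm,a_\pm)$. One linear change of $x'$, common to both sides, makes $T_+$ a multiple of the identity and $T_-$ diagonal. If \eqref{C} holds, then $T_-$ is a multiple of the identity too. Finally, dilating $x_N$ by $c_\pm>0$ on each side gives $\operatorname{diag}(c_\pm T_\pm,a_\pm/c_\pm)$, and a choice of $c_\pm$ yields ii). These linear changes preserve i).
\end{proof}

Until the end of Section \ref{s:blow} we assume \eqref{C}. Then $A^F=\sigma Q$, where $\sigma$ equals a positive constant $\sigma_\pm$ on $\{\pm x_N>0\}$ and
\begin{equation}\label{Q}
|Q(x)-\Id|\le C|x|,\qquad |\nabla Q|\le C\ \text{ off }\Pi,\qquad Q^\pm e_N\parallel e_N\ \text{ on }\Pi.
\end{equation}
If $u$ solves \eqref{op}, then $U=u\circ F$ weakly solves
\begin{equation}\label{sp}
-\dive(\sigma Q\nabla U)=\tilde b\cdot\nabla U+\tilde fU\quad\text{in }B_{r_1},
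\end{equation}
with $\tilde b,\tilde f$ satisfying bounds of the form \eqref{lot}.

We call $w$ \emph{admissible} if both $w\in H^1_{\rm loc}$ and $\dive(\sigma Q\nabla w)\in L^2_{\rm loc}$ in $B_{r_1}\setminus\{0\}$. For example, $U$ is admissible. We write $\cL w=\dive(Q\nabla w)$, computed separately on each side of $\Pi$.

Tangential difference quotients and the equation show, as usual, that an admissible $w$ is locally $H^2$ up to $\Pi$ on each side. The flux $\sigma Q\nabla w\cdot e_N$ has the same trace from both sides. By scaling and the trace theorem,
\begin{equation}\label{loc}
\int_{B_\ell(y)}|\nabla w|^2+\ell\int_{\Pi\cap B_\ell(y)}\Big(|\nabla w^+|^2+\frac{w^2}{\ell^2}\Big)
\le C\int_{B_{2\ell}(y)}\Big(\frac{w^2}{\ell^2}+\ell^2|\cL w|^2\Big)
\end{equation}
whenever $\overline{B_{2\ell}(y)}\subset B_{r_1}\setminus\{0\}$. By \eqref{Q}, admissibility is preserved under multiplication by a function $\zeta$ which is smooth away from $0$ and satisfies $\partial_N\zeta=0$ on $\Pi$.

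\section{The weight function}\label{s:w}

Let $r=|x|$, $\omega=x/r$ and $\delta=\min\{\e,\frac1{10}\}$. For $\tau\ge1$ and $0<r\le1$ we define
\[
\la=\tau r^{1/5},\qquad s=\la\omega_N,\qquad T=\tanh s,\qquad G=\frac1{\cosh^2s},
\]
and
\begin{equation}\label{Phi}
\Phi=\tau(r^\delta-\log r)+4\log\cosh s.
\end{equation}
The first term is a convexified logarithm, as in \cite{H}. The second term is the groove. It is a rounded version of $4\la|\omega_N|$; weights with a corner at the interface appear in \cite{LR,LL}. Clearly
\begin{equation}\label{size}
-\tau\log r\le\Phi\le\tau(5-\log r),\qquad \partial_N\Phi=0\ \text{ on }\Pi.
\end{equation}
We also set
\[
\kappa_1=\tau\delta^2r^\delta,\qquad \kappa=r^2\Delta\Phi+\kappa_1,
\]
\[
\cH(\xi)=2r^2D^2\Phi\,\xi\cdot\xi+4(x\cdot\xi)(\nabla\Phi\cdot\xi)-2(x\cdot\nabla\Phi)|\xi|^2 .
\]
In this section and the next, all constants are independent of $\tau$, of $x$, and of the functions $v$ and $w$. We shall often use
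\begin{equation}\label{elem}
|s|\le\la\le\tau r^\delta\le\tau,\qquad G|s|\le C,\qquad \la^2G\omega_N^2=Gs^2\le C\la.
\end{equation}

\begin{lemma}\label{l:w}
We have
\begin{gather}
r\nabla\Phi=-\tau\omega+O(\tau r^\delta),\qquad r\partial_N\Phi=4\la T+O(\tau|\omega_N|),\label{w1}\\
r^2|D^2\Phi|\le C(\tau+\la^2G),\qquad \kappa=-(N-2)\tau+O(\tau r^\delta+\la^2G),\label{w2}\\
r\nabla\kappa=-8\la^3GT\,e_N+O\big(\tau r^\delta+\la^2G(1+|s|)\big),\label{w3}\\
\cH(\xi)\ge2\kappa_1(\omega\cdot\xi)^2+4\la^2G\,\xi_N^2-C\la|\xi|^2.\label{w4}
\end{gather}
\end{lemma}

\begin{proof}
For a radial function $h(\log r)$ one has $r\nabla h=h'\omega$ and
\[
r^2D^2h=h''\,\omega\otimes\omega+h'(\Id-2\omega\otimes\omega).
\]
Hence the first term of \eqref{Phi} contributes exactly $2\kappa_1(\omega\cdot\xi)^2$ to $\cH(\xi)$. Its contribution to $r^2\Delta\Phi$ is $-(N-2)\tau$ plus a constant multiple of $\tau r^\delta$.

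For the second term $\Psi=4\log\cosh s$ we use
\[
r\nabla s=\la e_N-\tfrac45s\,\omega,\qquad r^j|D^js|\le C_j\la,\qquad \frac{dT}{ds}=G,\qquad \frac{dG}{ds}=-2GT.
\]
They give
\[
r\nabla\Psi=4T\,r\nabla s,\qquad r^2D^2\Psi=4G\,(r\nabla s)\otimes(r\nabla s)+4T\,r^2D^2s,
\]
and \eqref{w1}--\eqref{w2} follow. One more differentiation gives
\[
r\nabla(r^2\Delta\Psi)=-8GT|r\nabla s|^2\,r\nabla s+O(\la^2G+\la).
\]
Since $|r\nabla s|^2r\nabla s=\la^3e_N+O(\la^2|s|)$, we obtain \eqref{w3}. Finally, $\Psi$ contributes $8G(r\nabla s\cdot\xi)^2+O(\la)|\xi|^2$ to $\cH(\xi)$, and
\[
8G(r\nabla s\cdot\xi)^2\ge4\la^2G\xi_N^2-8Gs^2|\xi|^2.
\]
Thus \eqref{w4} follows from \eqref{elem}.
\end{proof}

For a function $v$ we write
\[
\cE=|\nabla v|^2+\frac{\tau^2}{r^2}v^2,
\]
\[
R_0=\cH(\nabla v)+\kappa_1|\nabla v|^2+\big(\cH(\nabla\Phi)-\kappa_1|\nabla\Phi|^2\big)v^2+v\nabla v\cdot\nabla\kappa .
\]
The second term on the right of the next inequality is the gain produced by the groove.

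\begin{lemma}\label{l:gain}
There exists $c>0$ such that, if $r_0$ is small enough and $\tau$ is large enough, then
\[
\int\sigma R_0\,dx\ge c\int\Big(\tau r^\delta\cE+\frac{\la^4G}{r^2}v^2\Big)dx
\]
for every $v\in H^1$ with compact support in $B_{r_0}\setminus\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{w1} and \eqref{elem}, for small $r_0$,
\[
2(\omega\cdot\nabla\Phi)^2-|\nabla\Phi|^2\ge\frac{\tau^2}{2r^2},\qquad
4\la^2G(r\partial_N\Phi)^2\ge32\la^4GT^2-C\la\tau^2.
\]
By \eqref{w3} and \eqref{elem},
\[
|v\nabla v\cdot\nabla\kappa|\le2\la^2G(\partial_Nv)^2+\frac{8\la^4GT^2}{r^2}v^2+C(\la+r^\delta)\cE.
\]
Applying \eqref{w4} to $\xi=\nabla v$ and to $\xi=\nabla\Phi$, we conclude that
\begin{equation}\label{R0}
R_0\ge\frac{\kappa_1}2\cE+2\la^2G(\partial_Nv)^2+\frac{24\la^4GT^2}{r^2}v^2-C(\la+r^\delta)\cE.
\end{equation}

It remains to remove the factor $T^2$, which vanishes on $\Pi$. The function $K=\la^3GT/r$ vanishes on $\Pi$, so that $\int\sigma\,\partial_N(Kv^2)\,dx=0$. Moreover
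\[
r^2\partial_NK=\la^4G(1-3T^2)+O(\la^3),\qquad
2|Kv\,\partial_Nv|\le\la^2G(\partial_Nv)^2+\frac{\la^4GT^2}{r^2}v^2.
\]
Since $\la^3v^2/r^2\le\la\cE$, it follows that
\begin{equation}\label{osc}
\int\sigma\frac{\la^4G}{r^2}v^2\le\int\sigma\Big(\la^2G(\partial_Nv)^2+\frac{4\la^4GT^2}{r^2}v^2+C\la\cE\Big).
\end{equation}
We combine \eqref{R0} with \eqref{osc}. The error terms are absorbed by $\frac{\kappa_1}2\cE$, because
\[
\frac{\la+r^\delta}{\kappa_1}\le\delta^{-2}\big(r_0^{1/10}+\tau^{-1}\big).\qedhere
\]
\end{proof}

\section{A weighted Pohozaev type inequality}\label{s:poh}

We define
\[
Y=r^2Q\nabla\Phi,\qquad q=Q\nabla\Phi\cdot\nabla\Phi,\qquad \cM v=2Y\cdot\nabla v+\kappa v.
\]
To leading order, $\cM v$ is $-\tau$ times the Pohozaev multiplier $2x\cdot\nabla v+(N-2)v$. The resulting inequality is an estimate of Carleman type.

\begin{theorem}\label{t:poh}
There exist $r_0\in(0,r_1/2)$ and $\tau_0,C>0$ with the following property. If $\tau\ge\tau_0$, $w$ is admissible with compact support in $B_{r_0}\setminus\{0\}$, and $v=e^\Phi w$, then
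\begin{equation}\label{poh}
\int\frac{(\cM v)^2}{r^2}\,dx+\tau\int r^\delta\cE\,dx\le C\int r^2e^{2\Phi}|\cL w|^2\,dx.
\end{equation}
\end{theorem}

\begin{proof}
The function $v$ is admissible by \eqref{size}. Put $g=e^\Phi\cL w$ and $\rho=\kappa-r^2\cL\Phi$. On each side of $\Pi$,
\[
\cL v+qv-\frac{\cM v}{r^2}=g-\frac{\rho v}{r^2}.
\]
Multiplying by $-\cM v$ and using Young's inequality, we get
\begin{equation}\label{start}
\frac{(\cM v)^2}{2r^2}-(\cL v+qv)\cM v\le r^2g^2+\frac{\rho^2v^2}{r^2}.
\end{equation}
By \eqref{Q}, \eqref{w1} and \eqref{w2}, we have $\rho=\kappa_1+O(r)(\tau+\la^2G)$. Hence
\begin{equation}\label{rho}
\frac{\rho^2v^2}{r^2}\le C(r^\delta+\tau^2rG)\cE.
\end{equation}

\emph{Step 1: the Rellich--Ne\v cas identity.} On each side of $\Pi$,
\begin{equation}\label{RN}
-(\cL v+qv)\cM v=R-\dive Z,
\end{equation}
where $Z=(\cM v)\,Q\nabla v-(Q\nabla v\cdot\nabla v-qv^2)Y$ and
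\begin{align*}
R={}&2(DY^T\nabla v)\cdot Q\nabla v+(\kappa-\dive Y)\,Q\nabla v\cdot\nabla v-\big((Y\cdot\nabla)Q\big)\nabla v\cdot\nabla v\\
&+v\,Q\nabla v\cdot\nabla\kappa+\big(\dive(qY)-\kappa q\big)v^2 .
\end{align*}
The field $Z$ is $W^{1,1}$ on each side, since $v$ is $H^2$ there.

If $Q=\Id$, then $DY=r^2D^2\Phi+2\nabla\Phi\otimes x$ and $\kappa-\dive Y=\kappa_1-2x\cdot\nabla\Phi$, so that $R=R_0$. In general, \eqref{Q} and Lemma \ref{l:w} give $|Y|\le C\tau r$, $r|\nabla\kappa|\le C\tau(1+\la^2G)$, and
\begin{gather*}
|D(Y-r^2\nabla\Phi)|\le Cr(\tau+\la^2G),\\
\big|q-|\nabla\Phi|^2\big|\le C\frac{\tau^2}r,\qquad
\big|\nabla\big(q-|\nabla\Phi|^2\big)\big|\le C\frac{\tau}{r^2}(\tau+\la^2G).
\end{gather*}
Therefore
\begin{equation}\label{RR}
|R-R_0|\le Cr(\tau+\la^2G)\cE.
\end{equation}

\emph{Step 2: the interface term.} On $\Pi$ we have $Y^\pm\cdot e_N=0$, by \eqref{Q} and \eqref{size}. The flux $j=\sigma Q\nabla v\cdot e_N$, the function $\kappa v$ and the tangential gradient $\nabla'v$ have the same traces from both sides. Hence
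\[
-\int_{\R^N\setminus\Pi}\sigma\dive Z\,dx=2\int_\Pi j\,(Y^+-Y^-)\cdot\nabla'v\,dx'\ge-C\tau\int_\Pi r^2|\nabla v^+|^2\,dx',
\]
because $|Y^+-Y^-|\le C\tau r^2$. This bound uses $Q^+(0)=Q^-(0)$, which is a consequence of \eqref{C}.

We multiply \eqref{start} by $\sigma$ and integrate, using \eqref{rho}--\eqref{RR} and Lemma \ref{l:gain}. For small $r_0$ and large $\tau$, the terms $(r^\delta+\tau r)\cE$ are absorbed by $\tau r^\delta\cE$. We obtain
\begin{equation}\label{mid}
\int\Big(\frac{(\cM v)^2}{r^2}+\tau r^\delta\cE+\frac{\la^4G}{r^2}v^2\Big)dx\le C\int r^2g^2\,dx+C\,I,
\end{equation}
where $C$ does not increase when $r_0$ is reduced and
\[
I=\tau^2\int rG\,\cE\,dx+\tau\int_\Pi r^2|\nabla v^+|^2\,dx'.
\]

\emph{Step 3: absorption of $I$.} Let $\tau\ge8$. We cover $B_{r_0}\setminus\{0\}$ by balls $B_\ell(y)$, with $\ell=|y|/\tau$, whose doubles have bounded overlap. We have $|\nabla\Phi|+|\nabla s|\le C\tau/r$ and $|dG/ds|\le2G$. Thus, on each doubled ball, each of $r$, $e^\Phi$ and $G$ is comparable to its value at the centre. If the ball meets $\Pi$, then $G$ is comparable to $1$. Moreover $\cE\le Ce^{2\Phi}(|\nabla w|^2+\ell^{-2}w^2)$ there, and the same holds for the traces on $\Pi$.

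We multiply \eqref{loc} by $\tau^2|y|G(y)e^{2\Phi(y)}$ and sum over the balls. Since $\tau^2|y|\ell=\tau|y|^2$, this gives
\[
I\le C\int\Big(\frac{\tau^4G}{r}v^2+r^3g^2\Big)dx
\le Cr_0^{1/5}\int\frac{\la^4G}{r^2}v^2\,dx+C\int r^2g^2\,dx.
\]
For small $r_0$, the first term on the right is absorbed by the left hand side of \eqref{mid}. This proves \eqref{poh}.
\end{proof}

\section{The doubling inequality}\label{s:doub}

The first term in \eqref{poh} has no factor $r^\delta$, and this is what gives doubling. An additional term of this kind was used for the same purpose in \cite{B}.

\begin{proof}[Proof of Theorem \ref{t:ucp}]
The sets $\Omega_\pm$ are connected, so the classical unique continuation principle \cite{AKS,H} shows that $u$ cannot vanish in a whole neighbourhood of $0$. Hence there is a closed annulus $\mathcal A\subset B_{r_0/(4e^5)}\setminus\{0\}$, centred at $0$, with $\int_{\mathcal A}U^2>0$.

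Let $t>0$ be so small that $B_{6t}\cap\mathcal A=\emptyset$. Choose a radial cut-off function $\chi$, supported in $\{t\le r\le\frac34r_0\}$ and equal to $1$ on $\{2t\le r\le\frac12r_0\}$, with $r|\nabla\chi|+r^2|D^2\chi|\le C$. Then $w=\chi U$ is admissible and, by \eqref{sp},
\[
r|\cL w|\le Cr^\e\Big(|\nabla w|+\frac{|w|}r\Big)+C\Big(|\nabla U|+\frac{|U|}r\Big)\mathbf 1_{\operatorname{supp}\nabla\chi}.
\]
We insert this bound into \eqref{poh}. The first term contributes at most $C\int r^\delta\cE$, which is absorbed for large $\tau$. Using \eqref{size} and the Caccioppoli inequality on $\{t\le r\le2t\}$, we get
\begin{equation}\label{two}
\int\frac{(\cM v)^2}{r^2}+\tau\int r^\delta\cE\le Ce^{10\tau}t^{-2\tau-2}\int_{B_{3t}}U^2+C\Big(\frac{2e^5}{r_0}\Big)^{2\tau}\|U\|^2_{H^1(B_{r_0})}.
\end{equation}
The left hand side is at least $c\,(4e^5/r_0)^{2\tau}\int_{\mathcal A}U^2$, with $c>0$ independent of $t$ and $\tau$. We can therefore fix $\tau$, independently of $t$, so that the last term in \eqref{two} is absorbed. From now on constants may depend on this $\tau$.

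By \eqref{Q}, \eqref{w1} and \eqref{w2},
\[
\cM v=-\tau\big(2x\cdot\nabla v+(N-2)v\big)+O(r^\delta)(r|\nabla v|+|v|).
\]
Hence $z=r^{(N-2)/2}v$ satisfies
\[
\int\frac{(r\partial_rz)^2}{r^{N}}\,dx=\int\frac{(2x\cdot\nabla v+(N-2)v)^2}{4r^2}\,dx\le Ct^{-2\tau-2}\int_{B_{3t}}U^2.
\]
Since $z=0$ in $B_t$, the Poincar\'e inequality in the variable $\log r$ bounds $\int_{B_{6t}}r^{-N}z^2=\int_{B_{6t}}r^{-2}v^2$ by a constant times the same quantity. On $B_{6t}\setminus B_{2t}$ we have $v^2\ge r^{-2\tau}U^2$. We conclude that
\begin{equation}\label{doubU}
\int_{B_{6t}}U^2\le C\int_{B_{3t}}U^2\quad\text{for all small }t>0.
\end{equation}
As $F$ is bi-Lipschitz, finitely many iterations of \eqref{doubU} give \eqref{doub}. Iterating \eqref{doub} gives $\int_{B_r}u^2\ge cr^{m}$ for some $c,m>0$ and all small $r$, which proves the last assertion.
\end{proof}

\section{The blow-up analysis}\label{s:blow}

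For a function $V$ we set
\[
\|V\|_t^2=\frac1{t^N}\int_{B_t}\sigma V^2\,dx,\qquad d_V(t)=\frac{\|V\|_{2t}^2}{\|V\|_t^2}.
\]
The ratio $d_V$ is an integrated form of Almgren's frequency. We first describe the limit problem
\begin{equation}\label{lim}
\dive(\sigma\nabla V)=0.
\end{equation}
Let $V$ solve \eqref{lim} in a ball centred at $0$ and, for $x_N>0$, write $V_\pm(x)=V(x',\pm x_N)$. The functions
\[
V^e=\frac{\sigma_+V_++\sigma_-V_-}{\sigma_++\sigma_-},\qquad V^o=\frac{\sigma_+\sigma_-}{\sigma_++\sigma_-}(V_+-V_-)
\]
extend to an even and to an odd harmonic function respectively, and $V=V^e+V^o/\sigma$.

Expanding in spherical harmonics, we get $V=\sum_{k\ge0}V_k$. Here $V_k$ belongs to the finite-dimensional space $\mathcal P_k$ of solutions to \eqref{lim} which are homogeneous polynomials of degree $k$ on each half-space. By parity, the spaces $\mathcal P_k$ are mutually orthogonal in $L^2(B_t,\sigma\,dx)$ for every $t$. Thus
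\[
\|V\|_t^2=\sum_{k\geq0}\|V_k\|_1^2\,t^{2k}.
\]
If $V\not\equiv0$, the logarithm of this sum is convex in $\log t$, and strictly convex unless the sum has only one non-zero term. Hence either $d_V$ is strictly increasing, or $V\in\mathcal P_k$ and $d_V\equiv4^k$ for some $k$.

Now let $U$ be as in Section \ref{s:doub}. Testing \eqref{sp} and using Hardy's inequality and \eqref{doubU}, we have
\begin{equation}\label{cac}
\int_{B_t}\Big(|\nabla U|^2+\frac{U^2}{r^2}\Big)dx\le Ct^{N-2}\|U\|_t^2\quad\text{for small }t.
\end{equation}
By \eqref{doubU} and \eqref{cac}, the functions $U(t\,\cdot)/\|U\|_t$ are bounded in $H^1(B_R)$ as $t\to0^+$, for every $R$. Every sequence $t_n\to0^+$ therefore has a subsequence along which they converge, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit $V$ solves \eqref{lim} in $\R^N$ and satisfies $\|V\|_1=1$. We call $V$ a blow-up limit. Along the subsequence, $d_U(t_n\,\cdot)\to d_V$ locally uniformly in $(0,\infty)$.

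The next proof is a compactness argument of the kind used in \cite{LS} and \cite[Section 3]{Li}.

\begin{proposition}\label{p:hom}
There exists an integer $k\ge0$ such that $\lim_{t\to0^+}d_U(t)=4^k$ and every blow-up limit belongs to $\mathcal P_k$.
\end{proposition}

\begin{proof}
The function $d_U$ is continuous and bounded near $0$. Suppose that it has no limit. Choose $m<m'$ strictly between its lower and upper limits, with $m$ not a power of $4$. There exist $s_n<t_n\to0^+$ such that
\[
d_U(s_n)=m',\qquad d_U(t_n)=m,\qquad d_U\ge m\ \text{ on }[s_n,t_n].
\]
Along a subsequence, $s_n/t_n\to\bar s\in[0,1]$ and $t_n$ produces a blow-up limit $V$ with $d_V(1)=m$. If $\bar s>0$, then $d_V(\bar s)=m'>d_V(1)$, contrary to monotonicity. If $\bar s=0$, then $d_V\ge d_V(1)$ on $(0,1]$, so that $d_V$ is constant and $m$ is a power of $4$. Both cases are impossible.

Hence $d_U$ has a limit, and $d_V$ is identically equal to it for every blow-up limit $V$. The claim follows.
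\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asym}]
Let $p_t$ be the orthogonal projection of $U$ onto $\mathcal P_k$ in $L^2(B_t,\sigma\,dx)$. By Proposition \ref{p:hom},
\begin{equation}\label{proj}
\|U-p_t\|_t=o(\|U\|_t)\quad\text{as }t\to0^+.
\end{equation}
Let $V^t$ solve \eqref{lim} in $B_t$ with $U-V^t\in H^1_0(B_t)$. We test \eqref{sp} and \eqref{lim} with $U-V^t$. By \eqref{lot}, \eqref{Q}, \eqref{cac} and the Hardy and Poincar\'e inequalities,
\[
\|U-V^t\|_t\le Ct^\e\|U\|_t.
\]
The projection of $V^t$ onto $\mathcal P_k$ in $L^2(B_{t'},\sigma\,dx)$ does not depend on $t'\le t$. Together with \eqref{proj} and homogeneity, this gives
\[
\|p_{t'}-p_t\|_1\le Ct^\e\|p_t\|_1\quad\text{for small $t$ and all }t'\in[t/2,t].
\]
Since $\sum_j2^{-j\e}<\infty$, it follows that $p_t$ converges to some $p\in\mathcal P_k\setminus\{0\}$. Then \eqref{proj} yields $t^{-k}U(t\,\cdot)\to p$ in $L^2(B_1)$, and hence in $L^2_{\rm loc}(\R^N)$.

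Finally, the maps $F(t\,\cdot)/t$ are uniformly bi-Lipschitz. They converge locally uniformly to a map $F_0$ which is linear on each half-space, preserves it, and satisfies $A_0^{F_0}=\sigma\Id$. The theorem holds with $P=p\circ F_0^{-1}$.
\end{proof}

\section{Solutions vanishing to infinite order}\label{s:fail}

In this section \eqref{C} fails. The conclusion of Theorem \ref{t:fail} is invariant under the piecewise linear maps of Proposition \ref{p:str}. Indeed, they preserve the class of smooth fields whose derivatives all vanish on $\Pi$. By a final dilation, it also suffices to construct $E$ and $u$ in a small ball around $0$.

We may thus assume $A_\pm=\operatorname{diag}(d_1^\pm,\dots,d_N^\pm)$. For $j<N$ we set
\[
\alpha_j^\pm=(d_j^\pm/d_N^\pm)^{1/2},\qquad k_j^\pm=(d_j^\pm d_N^\pm)^{1/2}.
\]
Since \eqref{C} fails, the ratios $\alpha_j^+/\alpha_j^-$ are not all equal. After relabelling, $\alpha_1^-/\alpha_2^-<\alpha_1^+/\alpha_2^+$. A dilation of $x_2$ multiplies both quotients by the same arbitrary positive factor, so we may assume
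\[
\alpha_1^-<\alpha_2^-,\qquad \alpha_2^+<\alpha_1^+.
\]
We fix $\eta>0$, and then $\mu\in(0,\frac12)$, such that
\begin{equation}\label{par}
\varrho:=\sqrt{1+\eta^2}\,\max\Big\{\frac{\alpha_1^-}{\alpha_2^-},\frac{\alpha_2^+}{\alpha_1^+}\Big\}<1,\qquad c_0:=\cos(\pi\mu)>\varrho^{\,\mu}.
\end{equation}
The second inequality holds for small $\mu$, since $c_0=1-O(\mu^2)$ while $\varrho^{\,\mu}=1-\mu|\log\varrho|+O(\mu^2)$.

On the slit plane $\Lambda=\mathbb C\setminus\{-it:t\ge0\}$, let
\[
h(z)=\exp\big(-(-iz)^{-\mu}\big),
\]
with the principal branch of the power. For $z\in\Lambda$ with $|z|\le1$ and $m\geq0$,
\begin{equation}\label{h}
\begin{gathered}
e^{-|z|^{-\mu}}\le|h(z)|\le e^{-c_0|z|^{-\mu}},\qquad |h'(z)|=\mu|z|^{-1-\mu}|h(z)|,\\
|h^{(m+1)}(z)|\le C_m|z|^{-2m}|h'(z)|.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:plane}
Given $k^+,k^->0$, there exist continuous real functions $w,\tilde w$ on $\Lambda$ such that:
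\begin{enumerate}
\item[i)] $w+i\tilde w/k^\pm$ is holomorphic in $\Lambda\cap\{\pm\operatorname{Im}z>0\}$;
\item[ii)] $w=\operatorname{Re}h$ in the upper half-plane;
\item[iii)] off the real axis, the derivatives of $w$ and $\tilde w$ of any order $m\ge0$ are $O(|z|^{-2m}e^{-c_0|z|^{-\mu}})$ for $|z|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\frac12(1+k^+/k^-)$. Define $H=h$ for $\operatorname{Im}z>0$ and $H(z)=\theta h(z)+(1-\theta)\overline{h(\bar z)}$ for $\operatorname{Im}z<0$. On the real axis, the lower trace of $H$ is $\operatorname{Re}h+i(k^+/k^-)\operatorname{Im}h$. Hence $w=\operatorname{Re}H$ and $\tilde w=k^\pm\operatorname{Im}H$ are continuous, and iii) follows from \eqref{h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail}]
\emph{Step 1: two planar solutions.} For $\pm x_N\ge0$ we define
\[
z_1=x_1+i\alpha_1^\pm x_N,\qquad z_2=x_2-i\alpha_2^\pm x_N.
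\]
Let $w_1,\tilde w_1$ be the functions of Lemma \ref{l:plane} for $(k^+,k^-)=(k_1^+,k_1^-)$, evaluated at $z_1$. Let $w_2,\tilde w_2$ be those for $(k^+,k^-)=(k_2^-,k_2^+)$, evaluated at $z_2$. We write
\[
\mathcal J_1\psi=\partial_N\psi\,e_1-\partial_1\psi\,e_N,\qquad \mathcal J_2\psi=-\partial_N\psi\,e_2+\partial_2\psi\,e_N.
\]
These fields are divergence free in the sense of distributions for every Lipschitz $\psi$. Since $k_j^\pm\alpha_j^\pm=d_j^\pm$ and $d_N^\pm\alpha_j^\pm=k_j^\pm$, the Cauchy--Riemann equations read
\begin{equation}\label{CR}
A_0\nabla w_j=\mathcal J_j\tilde w_j\quad\text{where $z_j\in\Lambda$ and $x_N\neq0$}.
\end{equation}

\emph{Step 2: removal of the slits.} Let $S=\{z:|\operatorname{Re}z|<-\eta\operatorname{Im}z\}$. Choose $\chi\in C^\infty(\mathbb C\setminus\{0\})$, homogeneous of degree $0$, which vanishes near the slit and equals $1$ in a neighbourhood of $(\mathbb C\setminus\{0\})\setminus S$. Set
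\[
u_j=\chi(z_j)w_j,\qquad\psi_j=\chi(z_j)\tilde w_j,
\]
extended by zero where $z_j\notin\Lambda$. These functions are Lipschitz near $0$. We define
\[
u=u_1+u_2,\qquad J=\mathcal J_1\psi_1+\mathcal J_2\psi_2,\qquad W=J-A_0\nabla u.
\]
Then $\dive J=0$. Also $|u(x)|\le C\exp(-c|x|^{-\mu})$, because $|z_j|\le C|x|$. By \eqref{CR}, $W$ vanishes outside the two wedges
\[
S_1=\{z_1\in S\}\subset\{x_N<0\},\qquad S_2=\{z_2\in S\}\subset\{x_N>0\}.
\]
It also vanishes near the boundary points of these wedges which do not lie on $\Pi$.

\emph{Step 3: in each wedge the other solution dominates.} In $S_1$ the quantities $|z_1|$ and $|x_N|$ are comparable and, by \eqref{par},
\[
|z_1|\le\sqrt{1+\eta^2}\,\alpha_1^-|x_N|\le\varrho\,\alpha_2^-|x_N|\le\varrho|z_2|.
\]
Moreover $\operatorname{Im}z_2>0$ there, so that $u_2=\operatorname{Re}h(z_2)$ and $|\nabla u_2|$ is comparable to $|h'(z_2)|$. By \eqref{h}, for $x\in S_1$ near $0$ and every multi-index $\beta$,
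\[
|\nabla u_2|\ge c\,e^{-\varrho^\mu|z_1|^{-\mu}},\qquad|\partial^\beta\nabla u_2|\le C_\beta|z_1|^{-2|\beta|}|\nabla u_2|.
\]
In $S_1$ we have $W=\mathcal J_1\psi_1-A_0\nabla u_1$. Lemma \ref{l:plane} therefore gives
\[
|\partial^\beta\nabla u_1|+|\partial^\beta W|\le C_\beta|z_1|^{-2|\beta|-2}e^{-c_0|z_1|^{-\mu}}.
\]
Since $c_0>\varrho^{\,\mu}$, there exist $R,c_1>0$ such that, in $S_1\cap B_R$, we have $|\nabla u|\ge\frac12|\nabla u_2|>0$ and
\begin{equation}\label{dom}
|\partial^\beta\nabla u|\le C_\beta|x_N|^{-2|\beta|}|\nabla u|,\qquad
|\partial^\beta W|\le C_\beta\,e^{-c_1|x_N|^{-\mu}}|\nabla u|.
\end{equation}
Exchanging the indices $1,2$ and the two sides of $\Pi$, we obtain $\nabla u\neq0$ and \eqref{dom} in $S_2\cap B_R$ as well. In particular $u$ does not vanish identically in any neighbourhood of $0$.

\emph{Step 4: the coefficients.} In $(S_1\cup S_2)\cap B_R$ we define the symmetric matrix
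\[
E=\frac{W\otimes\nabla u+\nabla u\otimes W}{|\nabla u|^2}-\frac{W\cdot\nabla u}{|\nabla u|^4}\,\nabla u\otimes\nabla u,
\]
and we set $E=0$ elsewhere. Then $E\nabla u=W$, and $E$ is smooth in $B_R\setminus\Pi$. By \eqref{dom} and the Leibniz rule,
\[
|\partial^\beta E|\le C_\beta\exp\big(-\tfrac{c_1}2|x_N|^{-\mu}\big)\quad\text{for every }\beta.
\]
Hence $E\in C^\infty(B_R)$, and $E$ vanishes on $\Pi$ together with all its derivatives. After reducing $R$, the matrix $A_0+E$ is uniformly elliptic. Finally, $(A_0+E)\nabla u=J$ almost everywhere, and $\dive J=0$.
\end{proof}

\end{document}
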